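# Improved bounds on the tensor Wtb couplings in γp collisions at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the helicity amplitudes of the subprocess $\gamma b\to W^-t$ of $pp\to p\gamma p\to pWtX$ with complex tensor $Wtb$ couplings. An interference term that grows with energy is absent from the total cross section. It appears in the azimuth of the tagged proton and in an azimuthal correlation of the decay leptons. For 3000 fb⁻¹ we find the 95% C.L. sensitivity bounds $|{\rm Re}F_{2L}|,\,|{\rm Im}F_{2L}|<0.0025$ and, from central high-mass events, $|F_{2R}|<0.0068$. These are tree-level statistical projections for an ideal detector. They are 10 and 3.8 times smaller than the earlier γp bounds scaled to the same luminosity, and 3.6 to 7 times smaller than the present direct limits.

## I. INTRODUCTION

The top quark is the fermion most strongly coupled to the mechanism of electroweak symmetry breaking. The $Wtb$ vertex controls its decay and its single production, so this vertex is a natural place to look for physics beyond the Standard Model (SM).

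Şahin and Billur [1] proposed to test it in the reaction $pp\to p\gamma p\to pWtX$. One proton emits a quasi-real photon, loses a fraction $\xi$ of its momentum and is recorded in a forward detector. From the total cross section they obtained $|F_{2L}|,|F_{2R}|<0.052$ for the two tensor couplings at $\sqrt s=14$ TeV and 200 fb⁻¹. The total cross section is almost purely quadratic in these couplings. The bounds therefore fall only as $L^{-1/4}$ with the luminosity $L$, and LHC measurements have since reached or passed them.

In this work we show that the same reaction is considerably more sensitive. We construct two observables that are linear in $F_{2L}$, separate its real and imaginary parts, and give bounds falling as $L^{-1/2}$. One of them uses the linear polarization of the tagged photon. For $F_{2R}$, which does not interfere with the SM, we count events in a region where the SM rate is small. All numbers are evaluations of the expressions given below, and no event simulation is used.

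## II. LAGRANGIAN AND CROSS SECTIONS

We use the Lagrangian of Ref. [1],

$$
\mathcal L=\frac{g}{\sqrt2}\Big[W_\mu\bar t\gamma^\mu(F_{1L}P_-+F_{1R}P_+)b-\frac{1}{2m_W}W_{\mu\nu}\bar t\sigma^{\mu\nu}(F_{2L}P_-+F_{2R}P_+)b\Big]+{\rm h.c.},\tag{1}
$$

where $P_\mp=(1\mp\gamma_5)/2$ and $W_{\mu\nu}=D_\mu W_\nu-D_\nu W_\mu$, with $D_\mu$ the electromagnetic covariant derivative. The $tt\gamma$, $bb\gamma$ and $WW\gamma$ vertices are those of the SM. We set $m_b=0$, $F_{1L}=1$ and $F_{1R}=0$, and vary one tensor coupling at a time. In the notation of Ref. [2], $F_{2L}=g_R^*$ and $F_{2R}=g_L^*$. Their magnitudes are $0.086\,|C_{tW}|$ and $0.086\,|C_{bW}|$, with the Wilson coefficients in TeV⁻².

The most complete direct measurement is the four-angle analysis of single top events by ATLAS [3]. Current 95% C.L. intervals, as listed in Ref. [4], are

$$
{\rm Re}\,C_{tW}\in[0.02,0.34],\quad {\rm Im}\,C_{tW}\in[-0.08,0.12],\quad {\rm Re}\,C_{bW}\in[-0.5,0.7],\quad {\rm Im}\,C_{bW}\in[-0.6,0.6].
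$$

Their half-widths correspond to 0.014 for ${\rm Re}F_{2L}$, 0.009 for ${\rm Im}F_{2L}$ and 0.05 for $F_{2R}$. Projections for the HL-LHC are collected in Ref. [5], and a new one based on $\Lambda_b$ polarimetry is given in Ref. [6]. Loop effects in $b\to s\gamma$ [7] and in electric dipole moments [8] give much stronger, but indirect, constraints on $F_{2R}$ and ${\rm Im}F_{2L}$.

Anomalous couplings in $\gamma b\to Wt$ were also studied for $ep$-based colliders [9]. The SM process at the LHC was analyzed in Ref. [10] and computed at next-to-leading order in Ref. [11]. We use several ideas from other work:

- The growth of top dipole amplitudes with energy was classified in Ref. [12].
- Helicity selection rules suppress the interference of such amplitudes with the SM [13], and decay azimuths can restore it [14].
- Top–$W$ spin correlations in $gb\to tW$ were applied to anomalous top moments in Ref. [15].
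- The linear polarization of equivalent photons [16] has been applied to photon fusion in Refs. [17,18].

We have not found the amplitudes or the bounds below in the literature.

The number of equivalent photons per unit $\ln\xi$ is [16]

$$
n(\xi)=\frac{\alpha}{\pi}\int_{Q^2_{\min}}^{2\,{\rm GeV}^2}\frac{dQ^2}{Q^2}\Big[(1-\xi)\Big(1-\frac{Q^2_{\min}}{Q^2}\Big)F_E+\frac{\xi^2}{2}F_M\Big],\qquad Q^2_{\min}=\frac{m_p^2\xi^2}{1-\xi}.\tag{2}
$$

The dipole form factors $F_{E,M}$ and the closed form of the integral are in Eqs. (3)–(6) of Ref. [1]. The first term describes photons linearly polarized along the transverse momentum of the scattered proton, and the second describes unpolarized photons [16]. The degree of polarization $\mathcal P(\xi)$ is thus the fraction of $n$ due to the first term. Table I gives both functions.

**Table I.** Photon flux and degree of linear polarization.

| $\xi$ | 0.02 | 0.05 | 0.1 | 0.15 | 0.2 | 0.3 | 1/3 | 0.4 | 0.5 |
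|---|---|---|---|---|---|---|---|---|---|
| $10^3n$ | 11.8 | 7.50 | 4.48 | 2.96 | 2.06 | 1.05 | 0.84 | 0.52 | 0.22 |
| $\mathcal P$ | 1.00 | 0.99 | 0.95 | 0.88 | 0.79 | 0.59 | 0.52 | 0.40 | 0.27 |

We now compute $\gamma b_L\to W^-t$ with $F\equiv F_{2L}$, in units $m_W=1$. Let $a^\pm=a^0\pm a^3$. The $b$ quark moves along the positive 3-axis with plus component 1. The photon has momentum $k$, with $k^-=\rho\equiv\hat s/m_W^2$. The top has plus component $z$ and transverse momentum $p=p^1+ip^2$. The $W$ momentum $q$ has components $\bar z=1-z$ and $-p$. We define

$$
r=\frac{m_t^2}{m_W^2}=4.6,\qquad \delta=r\bar z+z,\qquad u=|p|^2+\delta=z\bar z\rho,\qquad C=Q_t\bar z-Q_Wz=\frac{2+z}{3},
$$

$$
y=\frac{|p|^2}{u}=1-\frac1\rho\Big(\frac rz+\frac1{\bar z}\Big),\qquad \bar y=1-y.\tag{3}
$$

The physical region is $y\ge0$.

We use light-cone helicity states [19]. In the chiral representation the top spinors are

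$$
u_+=(\sqrt r,0,z,p)^T/\sqrt z,\qquad u_-=(-p^*,z,0,\sqrt r)^T/\sqrt z,
$$

and $u_b=(0,1,0,0)^T$. The conjugated $W$ polarization vectors, written as $(a^+,\,a^1+ia^2,\,a^1-ia^2,\,a^-)$, are

$$
w_+^*=\big(0,-\sqrt2,0,\sqrt2p^*/\bar z\big),\quad w_-^*=\big(0,0,\sqrt2,-\sqrt2p/\bar z\big),\quad w_0^*=\big(\bar z,-p,-p^*,(|p|^2-1)/\bar z\big).
$$

Without the photon, Eq. (1) gives the vertex

$$
V=\bar u_t\,(\not w^*+F\not q\not w^*)\,u_b\equiv\frac{v}{\sqrt z\,\bar z}.\tag{4}
$$

Multiplying out the matrices gives the functions $v$ listed in Table II.

The sum of the four tree diagrams is the term of first order in $e$ when the vertex is evaluated between exact wave functions in the field $A^\mu=\epsilon^\mu e^{-ik\cdot x}$, with $\epsilon^\pm=0$. This background-field method goes back to Ref. [20].

Consider a particle of charge $Q$ and momentum $p_i$, with $D=\partial+ieQA$. Let $\pi$ be the on-shell vector with $\pi^+=p_i^+$ and $\pi_\perp=p_{i\perp}-eQA_\perp$. To first order the wave functions are

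$$
u_\lambda(\pi)e^{-i\Phi},\qquad w_\lambda(\pi)e^{-i\Phi},\qquad \Phi=p_i\cdot x+eQ\int d(k\cdot x)\,\frac{p_i\cdot A}{k\cdot p_i}.\tag{5}
$$

The Dirac equation holds because $\not k\,u_\lambda(\pi)$ does not depend on $\pi_\perp$. The SM equations for the $W$ are $D\cdot W=0$ and $(D^2+1)W_\nu+2ieQA_{\nu\mu}W^\mu=0$, where $A_{\nu\mu}$ is the photon field strength. They reduce to

$$
(k\cdot p_i)\,w_\nu'=eQ\,[k_\nu\,A'\!\cdot w-(k\cdot w)A_\nu'],
$$

where a prime denotes $d/d(k\cdot x)$. All three vectors $w_\lambda(\pi)$ satisfy this equation. It follows that

$$
W_{\mu\nu}=\Big[-i(\pi_\mu w_\nu-\pi_\nu w_\mu)-eQ\,\frac{k\cdot w}{k\cdot p_i}A_{\mu\nu}\Big]e^{-i\Phi}.\tag{6}
$$

The ratio $k\cdot w/k\cdot p_i$ is 1 for helicity 0 and vanishes otherwise.

There are therefore three terms of order $e$:

1. The phases in Eq. (5) give $2eC\,(\epsilon_\perp\!\cdot p_\perp)V/u$.
2. The vertex depends on the transverse momenta only through $\pi_{t\perp}-z\pi_{b\perp}=p_\perp-eCA_\perp$. This gives $-eC\,\epsilon_\perp\!\cdot\nabla_pV$.
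3. The last term of Eq. (6) gives $-eF\,\bar u_t\not k\not\epsilon\,u_b$ for a longitudinal $W$.

Take $\epsilon_\perp=(\cos\phi,\sin\phi)$. Then $\bar u_t\not k\not\epsilon\,u_b$ equals $\sqrt z\,\rho\,e^{-i\phi}$ for $\lambda_t=+$ and vanishes for $\lambda_t=-$. The sum of the three terms is

$$
\mathcal M=-\frac{eg}{\sqrt2}\frac{C}{\sqrt z\,\bar z}\big(e^{i\phi}\mathcal A+e^{-i\phi}\mathcal B\big),\qquad
\mathcal A=u\,\partial_p\frac vu,\qquad
\mathcal B=u\,\partial_{p^*}\frac vu+\frac{Fu}{C}\,\delta_{\lambda_t+}\delta_{\lambda_W0}.\tag{7}
$$

After differentiating we take $p$ real, so that $\phi$ is the azimuth of the tagged proton measured from the $Wt$ plane. The result, given in Table II, is exact at tree level.

**Table II.** Vertex functions and helicity amplitudes.

| $\lambda_t\lambda_W$ | $v$ | $\mathcal A$ | $\mathcal B$ |
|---|---|---|---|
| $++$ | $\sqrt2Fp^{*2}$ | $-\sqrt2Fpy$ | $\sqrt2Fp(2-y)$ |
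| $+0$ | $-[\sqrt r\bar z+F(1+z)]p^*$ | $[\sqrt r\bar z+F(1+z)]y$ | $Fu/C-[\sqrt r\bar z+F(1+z)]\bar y$ |
| $+-$ | $\sqrt2(\sqrt r\bar z+Fz)$ | $-\sqrt2(\sqrt r\bar z+Fz)p/u$ | equal to $\mathcal A$ |
| $-+$ | $\sqrt2(z+F\sqrt r\bar z)p^*$ | $-\sqrt2(z+F\sqrt r\bar z)y$ | $\sqrt2(z+F\sqrt r\bar z)\bar y$ |
| $-0$ | $u-(\delta+z+F\sqrt r\bar z)$ | $(\delta+z+F\sqrt r\bar z)p/u$ | equal to $\mathcal A$ |
| $--$ | $-\sqrt2p$ | $-\sqrt2\bar y$ | $\sqrt2y$ |

With $\sigma_0=\sqrt2\alpha G_F=46.8$ pb, the cross section is

$$
2\pi\frac{d\hat\sigma}{dz\,d\phi}=\frac{\sigma_0C^2}{4\rho z\bar z^2}\Big[\sum\big(|\mathcal A|^2+|\mathcal B|^2\big)+2\mathcal P\,{\rm Re}\Big(e^{2i\phi}\sum\mathcal A\mathcal B^*\Big)\Big].\tag{8}
$$

Summing over the rows of Table II, we find

$$
\sum\big(|\mathcal A|^2+|\mathcal B|^2\big)=S+2\sqrt r\,\bar z\Big[1+3z-\frac\delta C-\frac{6(r-1)y}{\rho}\Big]{\rm Re}F+T|F|^2,\tag{9}
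$$

$$
\sum\mathcal A\mathcal B^*=\frac{(r-1)(r+2)\bar zy}{\rho}+\sqrt r\,\bar zy\Big[\frac uC\,F^*-\frac{6(r-1)}{\rho}{\rm Re}F\Big]+O(|F|^2),\tag{10}
$$

where

$$
S=r\bar z^2+2(1+z^2)+\frac{2(r-1)(r+2)\bar zy}{\rho},\tag{11}
$$

$$
T=\frac{u^2}{C^2}-\frac{2(1+z)\delta}{C}+4(u-\delta)(1+\bar y^2)+\big[(1+z)^2+2r\bar z^2\big](y^2+\bar y^2)+\frac{2(2z^2+r\bar z^2)y}{u}.\tag{12}
$$

The $b_R$ amplitudes are the mirror images of these. Hence $F_{2R}$ adds $T|F_{2R}|^2$ to Eq. (9) and has no linear term. The process $\gamma\bar b\to W^+\bar t$ is the mirror image with conjugated couplings, so our formulas hold for both charges.

As a check, the SM cross section tends to $\sigma_0$ at large $\rho$, the known limit for $W$ photoproduction by $t$-channel $W$ exchange. The linear term in Eq. (9) does not grow with $\rho$ and changes sign between small and large $z$. This explains the nearly symmetric intervals for $F_{2L}$ in Ref. [1]. In contrast, the linear term in Eq. (10) grows as $yu=p_T^2/m_W^2$.

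The growing term also appears in the decays. In the top and $W$ rest frames, take the 3-axis opposite to the photon momentum and a common 2-axis normal to the production plane. The light-cone helicities are the spin projections on these 3-axes. Let $\nu_t$ and $\nu_W$ be the combinations $n^1+in^2$ for the unit vectors $\mathbf n$ along the two charged leptons.

The lepton from the top has $\langle\mathbf n\rangle=\langle\boldsymbol\sigma\rangle/3$, and this is not changed at first order in $F$ [21]. The lepton from the $W^-$ has $\langle\mathbf n\rangle=-\langle\mathbf J\rangle/2$. We integrate over $\phi$ and denote by $[\,\cdot\,]$ an angular average multiplied by Eq. (9). Then

$$
[\nu_t\nu_W]=-\frac{\sqrt2}{3}\sum_{X=\mathcal A,\mathcal B}\big(X_{++}^*X_{-0}+X_{+0}^*X_{--}\big)
=\frac43\sqrt r\,\bar zy\bar y-\frac23\,y\Big(\frac uC+2(r-1)\bar z\bar y\Big)F^*+O(|F|^2).\tag{13}
$$

We also need the SM second moments. A spin-½ decay has no second azimuthal harmonic, so $[(\nu_t\nu_W)^2]=0$. The average of $|\nu_t|^2$ is 2/3 for any top spin. The average of $|\nu_W|^2$ is 3/5 for a transverse $W$ and 4/5 for a longitudinal one. The real and imaginary parts of $\nu_t\nu_W$ therefore have a vanishing mixed moment, and each has the second moment

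$$
\frac{3S+S_L}{15},\qquad S_L=r\bar z^2(y^2+\bar y^2)+\frac{2(\delta+z)^2y}{u}.\tag{14}
$$

Finally, let $m=\sqrt{\hat s}$, and let BR be the branching fraction of the chosen final state. The expected number of events is

$$
dN=K\,\ell(m)\,\frac{d\hat s}{\hat s}\,\frac{d\hat\sigma}{\sigma_0},\qquad K=L\cdot{\rm BR}\cdot\sigma_0,\qquad
\ell(m)=2\int\frac{d\xi}{\xi}\,n(\xi)\,xb_+(x),\qquad x=\frac{m^2}{\xi s}.\tag{15}
$$

Here $b_+=b+\bar b$, and the factor 2 counts the two protons that can emit the photon. We use the acceptance $0.0015<\xi<0.5$ of Ref. [1]. The function $\ell_P$ is defined in the same way with $n\mathcal P^2$ in place of $n$.

Our numerical inputs are

$$
n\ge0.009\,e^{-8\xi}\quad(\xi\le\tfrac12),\qquad n\mathcal P^2\ge0.012\,e^{-12\xi}\quad(\xi\le\tfrac13),\qquad xb_+=0.045\,x^{-1/2}e^{-12x}\quad(x\le\tfrac13).\tag{16}
$$

The first two are lower envelopes of the functions in Table I. The third is a parametrization that we adopt, and it is not a fit. At $x=0.01$, 0.1 and 0.3 it equals 0.60, 0.72 and 0.67 times the charm density in the benchmark tables of Ref. [22] at a scale of 100 GeV. A larger $b$ density can only improve the bounds.

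The substitution $\theta=\sqrt{\gamma\xi}-\sqrt{\kappa/\xi}$ gives

$$
\int_{\kappa/4}^{4/\gamma}\frac{d\xi}{\sqrt\xi}\,e^{-\gamma\xi-\kappa/\xi}=\sqrt{\frac\pi\gamma}\;e^{-2\sqrt{\gamma\kappa}}\;{\rm erf}\Big(2-\tfrac12\sqrt{\gamma\kappa}\Big).
$$

We apply this with $\kappa=12m^2/s$ and $\gamma=8$ or 12. For $0.6\ {\rm TeV}\le m\le3$ TeV the result is

$$
\ell\ge\frac{7.1\ {\rm GeV}}{m}\,e^{-m/680\,{\rm GeV}},\qquad \ell_P\ge\frac{7.7\ {\rm GeV}}{m}\,e^{-m/540\,{\rm GeV}}.\tag{17}
$$

Since $\ln{\rm erf}$ is concave, it is enough to check these inequalities at the two endpoints. Events can always be discarded at random until Eq. (17) holds with equality, so we use it with equality from now on. We use no events above 3 TeV.

The normalization can be checked roughly against Ref. [1]. For one emitting proton and $m>0.3$ TeV, the leading term $\sigma_0\rho/8$ and Eq. (17) give 2.8 pb for the coefficient of $|F_{2R}|^2$. Tables I and III of Ref. [1] imply about 3.9 pb. Our input is thus the smaller of the two.

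## III. SENSITIVITY TO ANOMALOUS COUPLINGS

As in Ref. [1], we include only statistical errors and take SM $Wt$ production as the only background. The 95% C.L. bound is given by $\chi^2=3.84$. With $e$ and $\mu$ as leptons, we use ${\rm BR}=0.045$ for dilepton events and 0.285 for single-lepton events.

We assume that the top and $W$ momenta are reconstructed. In dilepton events the six neutrino components are fixed, up to a discrete ambiguity, by the missing transverse momentum, three mass constraints and the measured $\xi$.

We begin with $F_{2R}$ and count events with $0.2<z<0.8$ and $m_1<m<3$ TeV, where $m_1\ge1$ TeV. Since $(1+z)/C\le2$, Eq. (12) gives

$$
T\ge\frac{u^2}{C^2}+4(u-2\delta).
$$

In this region $u>24$ and $\delta<4$, so $T\ge u^2/C^2$. The anomalous cross section is then at least

$$
\sigma_0|F_{2R}|^2\rho\int_{0.2}^{0.8}\frac z4\,dz=0.075\,\sigma_0|F_{2R}|^2\rho .
$$

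For the SM we use $S\le r\bar z^2+2(1+z^2)+0.31\bar z$. These three terms give

$$
\int_{0.2}^{0.8}\frac{C^2S}{4z\bar z^2}\,dz\le\frac{38.0+120.7+5.5}{36}<4.6,
$$

so the SM cross section is below $4.6\,\sigma_0/\rho$.

Put $a=m_1/680$ GeV and $m_W=80.4$ GeV. We integrate with Eq. (17) and use the bound $E_4(a)\le e^{-a}/(a+3)$ on the exponential integral. The signal and background yields satisfy

$$
N_s\ge0.112\,K\,(e^{-a}-0.0122)\,|F_{2R}|^2,\qquad N_b\le4.23\times10^5\,K\,\frac{e^{-a}}{a+3}\Big(\frac{\rm GeV}{m_1}\Big)^3.\tag{18}
$$

The yields can be small, so we use the Poisson form of the criterion [23],

$$
\chi^2=2\big[N_s-N_b\ln(1+N_s/N_b)\big].
$$

It increases with $N_s$ and decreases with $N_b$. The bounds are given in Table III.

**Table III.** 95% C.L. sensitivity bounds on $|F_{2R}|$ at $\sqrt s=14$ TeV. "One proton" means that $K$ is halved, to match Eq. (7) of Ref. [1]. The column $N_s$ is the signal yield at $\chi^2=3.84$.

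| Sample | $L$ (fb⁻¹) | $m_1$ (TeV) | $N_b$ | $N_s$ | Bound |
|---|---|---|---|---|---|
| Dilepton, one proton | 200 | 1.0 | 4.6 | 5.6 | 0.033 |
| Dilepton, one proton | 3000 | 1.5 | 8.4 | 7.0 | 0.015 |
| Dilepton | 200 | 1.0 | 9.2 | 7.3 | 0.027 |
| Dilepton | 3000 | 1.5 | 16.7 | 9.4 | 0.012 |
| Dilepton and single lepton | 200 | 1.5 | 8.2 | 7.0 | 0.015 |
| Dilepton and single lepton | 3000 | 1.5 | 123 | 23.0 | 0.0068 |

For $F_{2L}$ we sum a weight $\omega$ over the events with $0.6<m<3$ TeV. The shift of this sum from its SM value is $\Delta=\int\omega\,(dN-dN_{SM})$, and its SM variance is $D=\int\omega^2dN_{SM}$. We set $\chi^2=\Delta^2/D$, which for $\omega=1$ is the function used in Ref. [1]. We keep the part of $\Delta$ that is linear in $F$. The remainder is of relative order $|F|$.

Introduce the measures $d\mu=\rho\,\ell\,d\hat s/\hat s$ and $d\mu_P=\rho\,\ell_P\,d\hat s/\hat s$. By Eq. (17) both are pure exponentials in $m$. Their totals and their averages of $1/\rho$ are

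$$
\mu=0.600,\quad\langle1/\rho\rangle\le0.0070;\qquad \mu_P=0.418,\quad\langle1/\rho\rangle_P\le0.0078.\tag{19}
$$

The averages follow from $E_2(600/680)=0.177$ and $E_2(600/540)=0.126$.

For the proton azimuth we choose

$$
\omega=\mathcal P\,\frac{\rho z\bar z^2}{C}\cos2\phi\quad\text{for }{\rm Re}F,\qquad \omega=\mathcal P\,\frac{\rho z\bar z^2}{C}\sin2\phi\quad\text{for }{\rm Im}F.
$$

Equation (8) has no $4\phi$ harmonic, so the two sums are uncorrelated and have the same variance. Equations (8) and (10) give

$$
\Delta_{\cos}=\frac{K\sqrt r}{4}\,{\rm Re}F\int d\mu_P\,dz\;y\Big[z\bar z^2-\frac{6(r-1)C\bar z}{\rho^2}\Big],\qquad D=\frac K8\int d\mu_P\,dz\;z\bar z^2S.\tag{20}
$$

The expression for $\Delta_{\sin}$ has ${\rm Im}F$ in place of ${\rm Re}F$ and lacks the second term.

Because $y<0$ outside the physical region, extending the integral of $z\bar z^2y$ to $0<z<1$ can only lower it. In the other terms we replace $y$ by 1 and then extend the range. For $\rho>55.6$ the two $z$ integrals in Eq. (20) obey

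$$
\int dz\;y\,[\cdots]\ge\frac1{12}-\frac{r/3+1/6}{\rho}-\frac{7(r-1)}{3\rho^2}\ge\frac1{12}\Big(1-\frac{22.3}{\rho}\Big),
$$

$$
\int dz\;z\bar z^2S\le\frac r{30}+\frac15+\frac{(r-1)(r+2)}{10\rho}.
$$

With Eq. (19) their averages are at least $0.826/12$ and at most 0.372. Hence $\chi^2\ge I_p|F|^2$ for either real or imaginary $F$, where

$$
I_p=\frac{Kr\mu_P}{2}\,\frac{(0.826/12)^2}{0.372}=0.0122\,K.\tag{21}
$$

This observable needs no spin analysis, and we apply it to the single-lepton events.

For dilepton events we take $\omega$ to be the real or imaginary part of $(u/C)\,\nu_t\nu_W$, restricted to $z<0.9$. The two terms multiplying $F^*$ in Eq. (13) have the same sign, so we may drop the second. Equations (13) and (14) then give

$$
|\Delta|\ge\frac K6\,|F|\int d\mu\,dz\;zy,\qquad D=\frac K{60}\int d\mu\,dz\;z\,(3S+S_L).\tag{22}
$$

We extend the range to $0<z<0.9$ as before and use $S_L\le r\bar z^2+2(\delta+z)^2/u$. This gives

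$$
\int dz\;zy\ge0.405-\frac{0.9r+\ln10-0.9}{\rho}\ge0.405\Big(1-\frac{13.7}{\rho}\Big),\qquad
\int dz\;z(3S+S_L)\le4.95+\frac{67}{\rho}.
$$

The averages are at least 0.366 and at most 5.42. Hence $\chi^2\ge I_\ell|F|^2$, where

$$
I_\ell=\frac{5K\mu}{3}\,\frac{0.366^2}{5.42}=0.0247\,K.\tag{23}
$$

The bound on each component of $F_{2L}$ is $1.96/\sqrt I$, which falls as $L^{-1/2}$. The two samples are disjoint, so their values of $I$ add. The results are given in Table IV.

**Table IV.** 95% C.L. sensitivity bounds on $|{\rm Re}F_{2L}|$ and on $|{\rm Im}F_{2L}|$ at $\sqrt s=14$ TeV. The first row is the best bound of Ref. [1], which considers real couplings and has the same value for $F_{2R}$. Its second entry is scaled as $L^{-1/4}$.

| Observable and sample | 200 fb⁻¹ | 3000 fb⁻¹ |
|---|---|---|
| Total cross section [1] | 0.052 | 0.026 |
| Lepton azimuths, dilepton, one proton | 0.028 | 0.0071 |
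| Lepton azimuths, dilepton | 0.020 | 0.0050 |
| Proton azimuth, single lepton | 0.011 | 0.0029 |
| Last two rows combined | 0.0095 | 0.0025 |

The "one proton" rows use the same decay channel as Ref. [1] and isolate the gain due to the observables. At 3000 fb⁻¹ it is a factor of about 3.7 for $F_{2L}$ and 1.8 for $F_{2R}$. The rest of the improvement comes from the second proton and the single-lepton channel.

We have not included rapidity cuts, detector efficiencies, proton rescattering, QCD corrections, systematic errors, or backgrounds such as $t\bar t$ photoproduction and pile-up. Their effect can be estimated by rescaling the formulas. For example, take an overall efficiency of 0.3 and an extra background equal in size and shape to the SM $Wt$ sample. At 3000 fb⁻¹ the bound on $F_{2R}$ becomes 0.011, and the dilepton bound on $F_{2L}$ becomes 0.013.

A finite resolution in the proton azimuth divides the single-lepton bound on $F_{2L}$ by $\langle\cos2\Delta\phi\rangle$. This loss can be large, because the beam divergence is comparable to the scattering angle. The dilepton bound and Table III do not use this angle.

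## IV. CONCLUSION

For 3000 fb⁻¹ and an ideal detector, the process $pp\to p\gamma p\to pWtX$ gives the 95% C.L. sensitivity bounds

$$
|{\rm Re}F_{2L}|<0.0025,\qquad|{\rm Im}F_{2L}|<0.0025,\qquad|F_{2R}|<0.0068.
$$

They improve on Ref. [1], scaled to this luminosity, by a factor of 10 for ${\rm Re}F_{2L}$ and 3.8 for $F_{2R}$, and they add a bound on the CP-violating part of $F_{2L}$. They are smaller than the half-widths of the present direct intervals by factors of 5.6, 3.6 and 7. The sensitivity to $F_{2R}$ already exceeds the present direct limit threefold at 200 fb⁻¹.

They also compare favorably with HL-LHC projections, although those include experimental effects that we omit. The 2025 projection tabulated in Ref. [5] is $|C_{tW}|<0.11$, or 0.009 in $F_{2L}$. Reference [6] reports a sixfold gain for $F_{2R}$, which gives 0.008 even if it is applied to the present value of 0.05. A 2026 fit tabulated in Ref. [5] corresponds to 0.017 in $F_{2L}$ when marginalized and to 0.0006 for a single coefficient. We do not reach the latter number, but it refers to a basis in which $C_{tW}$ also generates a $tt\gamma$ dipole, which is absent from Eq. (1).

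We do not improve the indirect constraints [7,8] or the bounds on $F_{1L}$ and $F_{1R}$. The forward detectors contribute more than a clean sample here: they fix the photon energy needed to reconstruct the decay angles, and they measure the photon polarization. A detector-level study is needed to establish how much of the resulting sensitivity can be realized.
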